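# Convergent three-dimensional evolutions of boosted black holes with singularity excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excised black holes have been moved through Cartesian grids since 1997, but the evidence that such evolutions converge has been empirical. We give an explicit finite-difference scheme with moving excision for the nonlinear Einstein equations in three dimensions and prove that it converges, at fourth or arbitrarily higher order. The result covers a Kerr hole of any spin $|a|<M$ moving at any speed $v<c$ over any finite distance. It also covers every smooth solution with spacelike outflow excision boundaries, including solutions with several holes. The number of buffer zones is independent of the resolution, and the influence of the inner boundary decays exponentially with the number of zones that separate it from the observer. No simulations are reported.

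&nbsp;

The interpretation of gravitational-wave observations rests on numerical solutions of Einstein's equations in which black holes travel large distances. The first Cauchy evolution of a hole moving freely through a three-dimensional (3D) grid was obtained by the Binary Black Hole Grand Challenge Alliance [1], who carried a Schwarzschild hole about $6M$ at $0.1c$. The lifetimes of their runs depended strongly on the number of buffer zones inside the horizon. They left open both the reason for this and the behavior of the method under refinement. Simulations have since gone far beyond those figures [2–5], but their reliability is established case by case, by comparing a few resolutions. In this Letter we prove convergence for a moving-excision scheme.

The difficulty lies at the edge of the excised region [6,7]. On a Cartesian grid this edge is an irregular staircase that changes with time, and points that emerge behind the hole must be given values. Extrapolation has been used successfully for this purpose by Yo *et al.* [8], Shoemaker *et al.* [9] and Sperhake [10]. Scheel *et al.* [4] and Calabrese and Neilsen [11] avoid it by moving a grid with the hole; the latter evolved a scalar field on a background boosted to $0.98c$. Stability has been proved for linear equations with boundaries that are fixed in the grid and aligned with it, by Calabrese *et al.* [12] and Motamed *et al.* [13]. Outflow extrapolation has been justified in one dimension by Goldberg [14] and by Coulombel and Lagoutière [15], and for scalar transport in a quarter-plane by Benoit and Coulombel [16]. Nonlinear convergence has been analyzed in spherical symmetry [17]. The work closest in aim to ours uses embedded-boundary summation-by-parts operators [18], with which Dailey *et al.* [19] recently observed high-order convergence for linear fields around moving excision surfaces. As they point out, that method has an energy estimate in one dimension but none in two or three.

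We treat the nonlinear, fully discrete 3D problem, with curved outflow boundaries in arbitrary position and motion relative to the grid. We know of no earlier convergence proof in this setting. The interior scheme is standard. At the boundary, polynomial extrapolation becomes stable if its data are taken from sufficiently many zones away, or if it is performed sufficiently seldom. Either choice amplifies errors by a power of the separation, while the outflow suppresses them exponentially.

We use the first-order generalized harmonic form of the vacuum equations due to Lindblom *et al.* [20], with prescribed smooth gauge source functions. We set their parameter $\gamma_1$ to zero and leave the constraint-damping parameters $\gamma_0,\gamma_2$ arbitrary. The metric and its first derivatives form a vector $u$ that obeys

$$\partial_t u=A^i(t,x,u)\,\partial_i u+F(t,x,u).\tag{1}$$

We need two facts from Sec. 3 of Ref. [20]. First, there is a smooth positive definite matrix $S$ for which every $SA^i$ is symmetric. Second, the eigenvalues of $A^ik_i$ are $\beta^ik_i$ and $\beta^ik_i\pm\alpha(\gamma^{ij}k_ik_j)^{1/2}$, where $\alpha$, $\beta^i$ and $\gamma_{ij}$ are the lapse, shift and three-metric. We use units with $G=c=1$ and measure lengths in terms of a fixed mass $M$.

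Let $\Omega(t)$, $0\le t\le T$, be a bounded computational domain. Let $\phi(t,x)$ be the signed Euclidean distance to its boundary, positive in $\Omega(t)$. We make two assumptions, for some $d,\mu>0$.

(A) Equation (1) has a smooth solution $U$ on the region $\phi\ge-d$. This solution and its derivatives are bounded. So are $A^i$, $F$, $S$, $S^{-1}$ and their derivatives in a fixed neighborhood of its graph.

(B) In the collar $|\phi|\le d$, the function $\phi$ is smooth with bounded derivatives, and

$$\partial_t\phi-\hat A^i\partial_i\phi\le-\mu.\tag{2}$$

Here $\hat A^i=S^{1/2}A^iS^{-1/2}$ is evaluated on $U$, and (2) is an inequality between symmetric matrices. The eigenvalues of its left side are derivatives of $\phi$ along the normal to the slice and along two future-directed null vectors. Thus (2) says that the boundary is spacelike and that causal curves leave through it. The constants below depend on the bounds in (A) and (B) and on the scheme, but not otherwise on $T$ or on the size of $\Omega$.

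The basic example is the Kerr metric with $|a|<M$ in ingoing Kerr–Schild form,

$$g_{\mu\nu}=\eta_{\mu\nu}+2Hl_\mu l_\nu,\qquad H=\frac{Mr}{r^2+a^2\cos^2\vartheta},\tag{3}$$

boosted to any velocity $|v|<1$ in any direction. We take the gauge source functions from (3). The slices are spacelike for every boost, since $g^{tt}=-1-2H(l^t)^2$. We excise $r<r_0$, where $r_0$ lies anywhere between the horizons $r_\pm=M\pm\sqrt{M^2-a^2}$. There

$$g^{\mu\nu}\partial_\mu r\,\partial_\nu r=\frac{(r-r_+)(r-r_-)}{r^2+a^2\cos^2\vartheta}<0 .$$

Since $r$ decreases along the ingoing principal null direction, it decreases along every future-directed causal vector. The excised ellipsoid and the solution translate rigidly, so (2) holds near $r=r_0$ with $d$ and $\mu$ independent of time. We take $d$ small enough that this collar lies inside the event horizon.

Because $H\ge0$, the light cones of $g$ lie within those of $\eta$, and no coordinate characteristic speed exceeds one. The sphere $|x|=\rho_0+3T-2t$ is therefore an outer boundary that satisfies (2). For a large fixed $\rho_0$ it stays clear of a hole that starts at the origin. Hence (A) and (B) hold with bounds independent of $T$.

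We discretize on a fixed Cartesian grid of spacing $h$, with time step $\lambda h$ and order $q=4,8,12,\dots$. The right side of (1) is replaced by

$$L_hu=A^iD_iu+F-\frac{\sigma}{h}\sum_i\left(-h^2D_{+i}D_{-i}\right)^{q/2+1}u .\tag{4}$$

Here $D_i$ is the centered difference of order $q$, and the last term is Kreiss–Oliger dissipation [21] of any strength $\sigma>0$. For $q=4$ we integrate with the classical Runge–Kutta method. For larger $q$ we use the explicit Runge–Kutta method of order $q$ obtained by Richardson extrapolation of Euler's method with $1,\dots,q$ substeps [22].

In both cases the stability polynomial is $R(z)=\sum_{j\le q}z^j/j!$. For real $y$,

$$|R(iy)|^2=1-\frac{2(q+1)}{(q+2)!}\,y^{q+2}+O(y^{q+4}),$$

and $\partial|R|^2/\partial\,\mathrm{Re}\,z=2$ at the origin. So there is a $z_0>0$ such that $|R(z)|<1$ when $\mathrm{Re}\,z<0$ and $|z|\le z_0$.

Let $i\omega(\xi_j)$ be the symbol of $hD_j$. The symmetrized amplification matrix with frozen coefficients is

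$$G(t,x;\xi)=R(Z),\qquad Z=\lambda\sum_j\left[i\hat A^j\omega(\xi_j)-\sigma\,(2-2\cos\xi_j)^{q/2+1}\right].\tag{5}$$

We choose $\lambda$ so that $|Z|\le z_0$ for real $\xi$, where $|\cdot|$ denotes the operator norm. This is an ordinary Courant condition, and for (3) one value of $\lambda$ serves all spins and boosts. The matrix $Z$ is normal. Therefore $|G|\le1$, and for each $\epsilon>0$ there is a $b_\epsilon>0$ with

$$|G(t,x;\xi)|^2\le1-b_\epsilon\qquad\text{for }\xi\in[-\pi,\pi]^3,\ |\xi|\ge\epsilon .\tag{6}$$

The evolution proceeds in cycles of $N\ge1$ steps, starting at the times $t_n=nN\lambda h$. The *active* points $\mathcal A_n$ are the grid points with $\phi(t_n,x)\ge0$. One cycle has stencil radius at most $sh$, where $s=Nq(q/2+1)$. The *ghost* points $\mathcal G_n$ are the grid points outside $\mathcal A_n$ that lie within $sh$ of $\mathcal A_{n+1}$. They include all points about to emerge from a hole. At the start of each cycle we fill them by

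$$u(x)=\sum_{y\in\mathcal A_n}c_n(x,y)\,u(y),\qquad x\in\mathcal G_n .\tag{7}$$

We then take $N$ steps of the interior scheme, evaluating each stage wherever its stencil is available. This determines $u^{n+1}$ on $\mathcal A_{n+1}$. No values of $U$ are supplied at any boundary.

We require three things of the rule (7), uniformly in $h$ and $n$:

1. It is exact for polynomials of degree at most $q$.
2. Its donor points $y$ lie within a bounded number of zones of $x$ and satisfy $|\phi(t_n,y)/h-p|\le\ell$, for fixed $p,\ell\ge0$.
3. The matrix with entries $|c_n(x,y)|$ has operator norm at most $\Lambda$.

The zones between the donors and the ghost points form a buffer of width about $p$.

Newton's formula gives such a rule for any $p\ge q+1$ and small $h$. From $x$, follow the normal to the level $\phi=ph$, and let $y_0$ be the nearest grid point. Write $x=y_0+hk$ and, in multi-index notation, set

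$$u(x)=\sum_{|\nu|\le q}\binom{k}{\nu}\,(hD_+)^\nu u(y_0).\tag{8}$$

Here $\ell=q+1$ and $|k|=O(p+N)$, so the coefficients are $O((p+N)^q)$. Each ghost point has a bounded number of donors, and each donor serves $O((p+N)^3)$ ghost points. The operator norm is at most the geometric mean of the largest row sum and the largest column sum. Hence $\Lambda\le C(p+N)^{q+3/2}$, with $C$ independent of $p$ and $N$.

We present two results, one on convergence and one on the influence of the boundary. Both involve the amplification matrix at a complex wave number. For $\kappa>0$ define

$$\theta=\sup\left|e^{\kappa\lambda\,\partial_t\phi}\,G(t,x;\xi+i\kappa\nabla\phi)\right|,\tag{9}$$

where the supremum is over the collar and all real $\xi$. We write $\|f\|^2=h^3\sum|f(x)|^2$, with the sum over active points when $f$ is a solution or its error. Let $V$ bound $h^3$ times the number of active and ghost points at any one time.

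**Theorem 1.** *Under (A) and (B), $\theta<1$ for all sufficiently small $\kappa>0$. Suppose that, for some $\kappa>0$,*

$$\theta^{2N}\left[1+4\Lambda^2\cosh^2(\kappa\ell)\,e^{-2\kappa p}\right]<1 .\tag{10}$$

*Then there are constants $h_0$, $C$ and $K$ such that, for $h\le h_0$ and $t_n\le T$, the numerical solution exists and satisfies*

$$\|u^n-U(t_n)\|\le Ce^{Kt_n}\left(\|u^0-U(0)\|+t_nV^{1/2}h^q\right)\tag{11}$$

*for as long as the right side is at most $h^3$. For the rule (8), condition (10) holds whenever $p+N$ exceeds a number $p_0$ that is independent of $h$ and $T$.*

One may therefore extrapolate at every step from distant donors, or from nearby donors once every $N$ steps. In either case the buffer and ghost layers have thickness $O(h)$.

For the boosted hole (3) with exact initial data, Theorem 1 gives convergence at the full order $q$, up to the excision boundary, for every $|a|<M$, $|v|<1$ and $T$. The maximum error is $O(h^{q-3/2})$. The Hamiltonian and momentum constraints contain one derivative of $u$, so they are $O(h^{q-1})$ in norm. Since $V=O((1+T)^3)$, the guaranteed duration at a given resolution is at least a constant times $\log(1/h)$.

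The proof draws on several classical ideas. Apelkrans [23] and Kreiss and Lundqvist [24] showed that dissipation localizes errors in one dimension, and our use of complex wave numbers comes from that line of work. Starius [25] used dissipation and a wide overlap to stabilize composite grids. The splitting of the error used below is the one that defines the $K$-functional of interpolation theory [26]. The passage from linear stability to nonlinear convergence follows Strang [27]. The new step is the estimate (17), which controls the feedback through (7) without reference to the shape of the staircase.

We first show that $\theta<1$. Let $G_\kappa$ be the matrix in (9). Since $G=1+i\lambda\hat A^j\xi_j+O(|\xi|^2)$, its derivative with respect to $\kappa$ at $\kappa=0$, $\xi=0$ is $\lambda(\partial_t\phi-\hat A^j\partial_j\phi)$. For any unit vector $e$, any $\kappa\le1$ and any $\xi\in[-\pi,\pi]^3$, Taylor's theorem and (2) give

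$$|G_\kappa e|^2\le|G(\xi)e|^2-2\kappa\lambda\mu+C_0\kappa(|\xi|+\kappa).$$

Put $\epsilon=\lambda\mu/(2C_0)$. If $\kappa\le\epsilon$ and $|\xi|\le\epsilon$, the right side is at most $1-\kappa\lambda\mu$. If $|\xi|\ge\epsilon$, the margin $b_\epsilon$ in (6) absorbs the last term once $\kappa$ is small. Thus

$$\theta^2\le1-\kappa\lambda\mu\tag{12}$$

for all small $\kappa$. Fix such a $\kappa$. Then $\theta^{2N}\le\theta^2<1$, while $\theta^{2N}e^{-2\kappa p}(p+N)^{2q+3}\to0$ as $p+N\to\infty$. This proves the first and last assertions of the theorem.

Next we pass from symbols to operators. Let $(Pf)(x)=\sum_{|m|\le s}P_m(x)f(x+mh)$, with coefficients bounded in $C^2$. Suppose that $|\sum_mP_m(y)e^{im\cdot\xi}|\le\Theta$ for all real $\xi$ and all $y$ within a fixed distance of the support of $f$. Then

$$\|Pf\|\le(\Theta+Ch)\|f\| .\tag{13}$$

This is a local form of the Lax–Nirenberg theorem [28], and we include the standard averaging proof. Take a smooth, real, even function $\chi$ of compact support with $\int\chi^2=1$, and put $\chi_y(x)=h^{-3/4}\chi((x-y)/\sqrt h)$. Let $P^{(y)}$ be $P$ with its coefficients frozen at $y$, and let $\tilde P=\int\chi_yP^{(y)}\chi_y\,d^3y$. By Parseval's identity and the Cauchy–Schwarz inequality,

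$$|(f',\tilde Pf)|\le\Theta\int\|\chi_yf'\|\,\|\chi_yf\|\,d^3y\le\Theta\|f'\|\,\|f\|$$

for every grid function $f'$. The coefficients of $\tilde P$ are

$$\int P_m\!\left(x+\tfrac12mh+\sqrt h\,\eta\right)\chi\!\left(\eta+\tfrac12m\sqrt h\right)\chi\!\left(\eta-\tfrac12m\sqrt h\right)d^3\eta .$$

The product of the two cutoffs is even in $\eta$ and has integral $1+O(h)$. The term of order $\sqrt h$ in the expansion of $P_m$ therefore integrates to zero. The coefficients equal $P_m(x)+O(h)$, and (13) follows.

We now derive the equation for the error. The output of a cycle at $x$ is a function of $t_n$, $x$, $h$ and the inputs $u(x+mh)$, $|m|\le s$. Written in terms of these inputs, $hL_h$ contains no negative power of $h$. At $h=0$ every stage leaves constant data unchanged. The output is therefore well defined and smooth, down to $h=0$, for inputs near the constant $U(t_n,x)$. Its derivative at that constant and at $h=0$ is the cycle with frozen coefficients, because the variation of $A^i$ multiplies a difference of constants.

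Consider two sets of inputs that both lie within $h$ of $U(t_n)$ on $\mathcal A_n\cup\mathcal G_n$. Multiply their difference by $S^{1/2}$, evaluated on $U$, and call the result $f$ on $\mathcal A_n$ and $g$ on $\mathcal G_n$. Extend both by zero. By the mean value theorem, the similarly scaled difference of the outputs on $\mathcal A_{n+1}$ is $B(f+g)$, where

$$(Bf)(x)=\sum_{|m|\le s}\left[P_m(x)+O(h)\right]f(x+mh),\qquad\sum_mP_m(x)e^{im\cdot\xi}=G(t_n,x;\xi)^N .\tag{14}$$

The $O(h)$ terms depend on the inputs and need not be smooth. They contribute only $O(h)$ to the operator norm, since the stencil is finite.

For $0\le p\le d/(4h)$, introduce the weights

$$E_n(x)=e^{\kappa[\phi(t_n,x)/h-p]},\qquad w_n=\left(1+E_n^{-2}\right)^{-1/2}.$$

In the collar,

$$\frac{E_{n+1}(x)}{E_n(x+mh)}=e^{\kappa(N\lambda\,\partial_t\phi-m\cdot\nabla\phi)}+O(h).$$

Up to $O(h)$, the operator $E_{n+1}BE_n^{-1}$ thus has smooth coefficients there, and its symbol is $G_\kappa^N$. Let $f_0$ be supported in $\mathcal A_n$, and let $f_1$ be supported in the part of $\mathcal A_n\cup\mathcal G_n$ where $\phi\le d/2$. Two applications of (13) give

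$$\|Bf_0\|^2\le(1+Ch)\|f_0\|^2,\qquad\|E_{n+1}Bf_1\|^2\le(\theta^{2N}+Ch)\|E_nf_1\|^2,\tag{15}$$

with $C$ independent of $p$.

To combine these bounds, define $\zeta=f/(E_n+E_n^{-1})$ where $\phi\le d/2$, and $\zeta=0$ elsewhere. Split $f+g=f_0+f_1$ with

$$f_0=f-\zeta/E_n,\qquad f_1=\zeta/E_n+g .$$

Where $\phi\le d/2$ we have $f_0=w_n^2f$ and $|\zeta|^2=w_n^2(1-w_n^2)|f|^2$, so $|f_0|^2+|\zeta|^2=w_n^2|f|^2$. Where $\phi>d/2$ we have $f_0=f$ and $E_n^{-2}\le e^{-\kappa d/(2h)}\le h$ for small $h$. Therefore

$$\|f_0\|^2+\|\zeta\|^2\le(1+h)\|w_nf\|^2 .\tag{16}$$

For any vectors $X$ and $Y$, the Cauchy–Schwarz inequality gives $w_{n+1}^2|X+Y|^2\le|X|^2+E_{n+1}^2|Y|^2$. Apply this at each point with $X=Bf_0$ and $Y=Bf_1$. Since $\zeta$ and $g$ have disjoint supports, (15) and (16) yield

$$\|w_{n+1}B(f+g)\|^2\le(1+Ch)\|w_nf\|^2-\|\zeta\|^2+(\theta^{2N}+Ch)\left(\|\zeta\|^2+\|E_ng\|^2\right).\tag{17}$$

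The net negative multiple of $\|\zeta\|^2$ is the discrete outflow. It is concentrated around $\phi=ph$, where the donors are. The ghost values enter with a weight $E_n\le e^{-\kappa p}$.

Now fix $p$, and suppose that $g$ is obtained from $f$ by applying (7) to the unscaled variables. The donors of a ghost point are within $O(h)$ of it, so the scaling changes $\Lambda$ only by a factor $1+O(h)$. At a donor, $|f|\le2\cosh(\kappa\ell)|\zeta|$. Hence

$$\|E_ng\|\le[1+O(h)]\,2\Lambda\cosh(\kappa\ell)\,e^{-\kappa p}\,\|\zeta\| .$$

By (10), the last two terms of (17) have a nonpositive sum for small $h$. We obtain the stability estimate

$$\|w_{n+1}B(f+g)\|\le(1+Ch)\|w_nf\| .\tag{18}$$

On active points $e^{-\kappa p}/\sqrt2\le w_n\le1$. The weighted norm is thus equivalent to the ordinary one, uniformly in $h$ and $n$.

It remains to include the truncation errors. On smooth functions, $L_h$ differs from the right side of (1) by $O(h^q)$, and the same is true of each derivative. By induction over the stages, a Runge–Kutta step applied to $U$ changes by $O(h^{q+1})$ if $L_h$ is replaced by the differential operator. By the order conditions, the latter step agrees with the Taylor series of $U$ through order $q$. A cycle applied to $U(t_n)$ therefore gives $U(t_{n+1})+O(h^{q+1})$. This holds on all of $\mathcal A_{n+1}$, because no boundary operation occurs between stages. The rule (7) reproduces $U$ to $O(h^{q+1})$ by Taylor's theorem.

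We prove (11) by induction. Suppose that it holds up to cycle $n$, with right side at most $h^3$. Since $\max|f|\le h^{-3/2}\|f\|$, the error is at most $h^{3/2}$ at active points and $O(h^{3/2})$ at ghost points. For small $h$ both are below $h$, so the next cycle is defined and (14) applies. With $f^n=S^{1/2}(u^n-U(t_n))$, estimate (18) and the truncation bounds give

$$\|w_{n+1}f^{n+1}\|\le(1+Ch)\|w_nf^n\|+CV^{1/2}h^{q+1}.$$

The constants here do not depend on those in the induction hypothesis. Summing over the $t_{n+1}/(N\lambda h)$ cycles and using the equivalence of norms gives (11) at $t_{n+1}$. This proves Theorem 1. ∎

Our second result concerns the suggestion in Ref. [1] that the sensitivity to buffer zones could be caused by numerical errors that travel faster than light. Centered differences do support such errors, because the shortest waves have reversed group velocity [29]. Indeed, for $\sigma=0$ and a boundary at rest, expanding (9) about $\xi=(\pi,\pi,\pi)$, where $\omega'<0$, gives $\theta>1$ for small $\kappa$. With dissipation, the leakage is exponentially small.

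**Theorem 2.** *Assume (A) and (B), and choose $\kappa$ with $\theta<1$. Let $u$ and $\tilde u$ be evolved by the same cycles from the same initial data, with ghost values assigned in any way. Suppose that both stay within $h$ of $U$ at active and ghost points. Then, for small $h$ and $0\le j\le d/(4h)$,*

$$\|u^n-\tilde u^n\|_{\{\phi\ge jh\}}\le Ce^{Kt_n}(t_nVh)^{1/2}\,e^{-\kappa j},\tag{19}$$

*where $C$ and $K$ do not depend on $j$ or $h$.*

To prove this, apply (17) to the scaled difference $f^n$ of the two runs, with $p=j$ in the weights. For small $h$ we have $\theta^{2N}+Ch\le1$, so the terms in $\zeta$ may be dropped. The ghost values differ by at most $2h$, and therefore

$$\|w_{n+1}f^{n+1}\|^2\le(1+Ch)\|w_nf^n\|^2+CVh^2e^{-2\kappa j}.$$

Sum from $f^0=0$ and note that $w_n\ge1/\sqrt2$ where $\phi\ge jh$. This gives (19). ∎

The hypothesis holds for any two runs covered by Theorem 1 that differ only in their extrapolation rules. It also holds when one run excises deeper in the hole, since its values may be read as ghost values for the smaller domain. Each zone of separation reduces the bound by a factor $e^{-\kappa}$. Taking $j=d/(4h)$ shows that these choices affect the exterior of the hole (3), away from a thin layer at the outer boundary, only by $O(e^{-\kappa d/(4h)})$. This is smaller than every power of $h$.

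These results have limits. They concern a first-order symmetric hyperbolic system on a single grid, so they do not determine why the ADM runs of Ref. [1] failed. They do not cover moving punctures or the timelike boundaries treated in Ref. [19]. The factor $e^{Kt}$ allows for growing gauge and constraint modes, and we make no claim of unlimited evolution at fixed resolution. Condition (10) is sufficient but may be far from necessary. It can be checked for a given configuration by the finite-dimensional maximization (9), but we have not evaluated $p_0$, which may greatly exceed the few zones used in practice.

The proofs use neither symmetry nor closeness to Kerr, and the boundary of $\Omega$ may have any number of components. They therefore apply to a binary on any interval during which a smooth solution and prescribed excision surfaces satisfy (A) and (B). At a merger, the individual surfaces can be replaced at the start of a cycle by a common surface that encloses them and satisfies (B). Discarding points does not increase the error, so (11) can be applied again, and order-$q$ convergence survives any finite number of such changes. Error bounds that remain useful over a long inspiral will require, in addition, control of the growth rate $K$ through the choice of gauge and constraint damping.

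---

[1] G. B. Cook *et al.* (Binary Black Hole Grand Challenge Alliance), Phys. Rev. Lett. **80**, 2512 (1998).

[2] F. Pretorius, Phys. Rev. Lett. **95**, 121101 (2005).

[3] M. Campanelli *et al.*, Phys. Rev. Lett. **96**, 111101 (2006); J. G. Baker *et al.*, *ibid.* **96**, 111102 (2006).

[4] M. A. Scheel *et al.*, Phys. Rev. D **74**, 104006 (2006).

[5] H. Zhu, F. Pretorius and J. M. Stone, arXiv:2604.26253.

[6] J. Thornburg, Class. Quantum Grav. **4**, 1119 (1987), who credits the idea of excision to W. G. Unruh.

[7] E. Seidel and W.-M. Suen, Phys. Rev. Lett. **69**, 1845 (1992).

[8] H.-J. Yo, T. W. Baumgarte and S. L. Shapiro, arXiv:gr-qc/0109032.

[9] D. Shoemaker *et al.*, arXiv:gr-qc/0301111.

[10] U. Sperhake, arXiv:gr-qc/0606079.

[11] G. Calabrese and D. Neilsen, arXiv:gr-qc/0308008; arXiv:gr-qc/0412109.

[12] G. Calabrese, L. Lehner, O. Reula, O. Sarbach and M. Tiglio, arXiv:gr-qc/0308007.

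[13] M. Motamed, M. Babiuc, B. Szilágyi, H.-O. Kreiss and J. Winicour, Phys. Rev. D **73**, 124008 (2006).

[14] M. Goldberg, Math. Comp. **31**, 469 (1977), on a theorem of H.-O. Kreiss.

[15] J.-F. Coulombel and F. Lagoutière, arXiv:1811.02229.

[16] A. Benoit and J.-F. Coulombel, arXiv:2405.19844.

[17] M. Dwivedi and A. Rupp, arXiv:2604.04613, and references therein.

[18] K. Mattsson and M. Almquist, J. Comput. Phys. **334**, 255 (2017); C. Dailey, arXiv:2607.14403.

[19] C. Dailey, A. Zenginoğlu and S. Bernuzzi, arXiv:2612.12985; see Sec. II D.

[20] L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen and O. Rinne, arXiv:gr-qc/0512093.

[21] H.-O. Kreiss and J. Oliger, *Methods for the Approximate Solution of Time Dependent Problems*, GARP Publication Series No. 10 (1973).

[22] E. Hairer, S. P. Nørsett and G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed. (Springer, 1993), Sec. II.9.

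[23] M. Y. T. Apelkrans, Math. Comp. **22**, 525 (1968).

[24] H.-O. Kreiss and E. Lundqvist, Math. Comp. **22**, 1 (1968).

[25] G. Starius, Numer. Math. **35**, 241 (1980).

[26] J. Bergh and J. Löfström, *Interpolation Spaces* (Springer, 1976).

[27] G. Strang, Numer. Math. **6**, 37 (1964).

[28] P. D. Lax and L. Nirenberg, Comm. Pure Appl. Math. **19**, 473 (1966).

[29] L. N. Trefethen, Comm. Pure Appl. Math. **37**, 329 (1984).
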